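# A closed formula for Motovilov's energy-independent Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motovilov showed that the energy dependence of a potential $-B(A_2-z)^{-1}B^*$ can be removed when the Hilbert–Schmidt norm of $B$ is less than half the distance between the channel spectra. He solved a nonlinear operator equation by iteration. We write the solution down instead: it is a block of the Cayley transform of a product of two reflections. Its norm bound comes from the parallelogram law and the tangent from the origin to a disc. No fixed-point theorem, Sylvester estimate or continuation argument is needed.

## 1. The theorem

Let $A_1,A_2$ be self-adjoint, possibly unbounded, operators in nonzero complex Hilbert spaces $\mathcal H_1,\mathcal H_2$, with spectra $\sigma_1,\sigma_2$. Let $B:\mathcal H_2\to\mathcal H_1$ be Hilbert–Schmidt, with Hilbert–Schmidt norm $b=\|B\|_2$. Assume
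$$d=\operatorname{dist}(\sigma_1,\sigma_2)>0 .$$
The spectra may interlace in any way. On $\mathcal H_1\oplus\mathcal H_2$ put
$$
A=\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},\quad
V=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\quad
H=A+V,\quad
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
$$
Let $P_i$ be the projection onto $\mathcal H_i$. We write $E_T$ for the spectral measure of $T$, and $G(X)=\{(u,Xu):u\in\mathcal H_1\}$ for the graph of a bounded $X:\mathcal H_1\to\mathcal H_2$. Inner products are linear in the first argument.

Motovilov [1] replaces the energy-dependent problem
$$\bigl(A_1-B(A_2-z)^{-1}B^*\bigr)u=zu \tag{1}$$
by the eigenvalue problem for $A_1+BX$, where $X$ solves
$$X=\int_{\sigma_2}E_{A_2}(d\mu)\,B^*(A_1+BX-\mu)^{-1}. \tag{2}$$
His main theorem [1, Theorem 1] says that (2) has exactly one solution with $\|X\|\le\delta$ whenever
$$b<d\,\min\Bigl\{\frac1{1+\delta},\ \frac{\delta}{1+\delta^2}\Bigr\}.$$
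For $\delta=1$ the condition is $b<d/2$. The solution block-diagonalizes $H$ [1, Theorem 2].

Let $\Omega$ be the set of real numbers strictly closer to $\sigma_1$ than to $\sigma_2$, and put
$$P=E_H(\Omega),\qquad S=2P-I .$$

**Theorem.** *Let $\delta>0$ and $b<d\delta/(1+\delta^2)$.*

**(a)** *The operator $I+JS$ is invertible, and*
$$
2(I+JS)^{-1}=\begin{pmatrix}I&-Q^*\\Q&I\end{pmatrix},
\qquad
\|Q\|\le q:=\tan\Bigl(\frac12\arcsin\frac{2b}{d}\Bigr), \tag{3}
$$
*for an operator $Q$ with $G(Q)=\operatorname{Ran}P$.*

**(b)** *$Q$ is the unique solution of (2) in the ball $\|X\|\le\delta$.*

**(c)** *The operator $\mathcal Q=2(I+JS)^{-1}$ satisfies*
$$\mathcal Q^{-1}H\mathcal Q=(A_1+BQ)\oplus(A_2-B^*Q^*).$$
*The eigenpairs of $A_1+BQ$ are exactly the solutions $(z,u)$ of (1) with $z\in\Omega$ and $u\ne0$.*

This contains Motovilov's theorem, and his condition $b<d/(1+\delta)$ is not needed. The statement for the second channel follows by exchanging the indices.

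### Earlier proofs

I know of two methods for arbitrarily interlaced spectra.

*Iteration.* One estimates the solution operator of a linear Sylvester equation, finds an invariant ball for a nonlinear map, and proves that the iterates converge. The limit is then converted into an invariant subspace. This is the method of Stewart [2], of [1], and of the extensions in [3, 4]. It is the simplest earlier proof that I know. The bound $q$ and the larger uniqueness ball can also be extracted from it.

*Continuation.* A Sylvester estimate gives a $\sin2\Theta$ inequality of Davis–Kahan type [5], which allows both small and large angles. The large angles are excluded by proving that the spectral gaps of $A+tV$ stay open and that the spectral projections depend continuously on $t$ [6, 7]. Seelmann [8] refined this method to obtain a graph subspace for $\|B\|<0.694\,d$. These operator-norm estimates carry a factor $\pi/2$ and do not give the bound in (3). The recent estimate for interlaced spectra in [9, Theorem 1] assumes that the subspace is already a graph.

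### What is new

The contribution is the direct proof of (a) in Section 2. It solves no equation and uses no information about the spectrum of $H$. Uniqueness then reduces to the injectivity of $I+Q^*X$. For matrices, the proof involves no limiting process at all.

The simplification is in the tools used and in the explicit outcome. The contraction estimate in [1] is itself short, and I do not claim a saving in lines over that estimate alone. Here one argument produces the solution, its norm bound and its spectral subspace together. Section 4 derives the remaining theorems of [1] in about a page.

Several ingredients are classical. Step 1 adapts the standard proof that Lipschitz functions are Hilbert–Schmidt Lipschitz (see [10]). Step 3 uses the idea, found in Berberian [11] and Williams [12], that the numerical range confines the spectrum of the polar factor. Products of two reflections underlie the direct rotation of [5]. The Lemma in Section 3 is known [3, 13]. All of these are proved below in the form needed.

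## 2. The formula: proof of (a)

We first fix notation for handling continuous spectrum. A *partition* $\tau$ of $\sigma_i$ is a countable partition into nonempty Borel sets $\Delta_k$, with chosen points $\mu_k\in\Delta_k$. Write
$$E_k=E_{A_i}(\Delta_k),\qquad \ell_k=\operatorname{diam}\Delta_k,\qquad |\tau|=\Bigl(\sum_k\ell_k^2\Bigr)^{1/2}.$$
We extend $E_k$ by zero to the other channel. Cutting the line at $0$ and at the points $\pm\varepsilon(1+\frac12+\dots+\frac1n)$ gives $|\tau|\le2\varepsilon$, so $|\tau|$ can be made arbitrarily small. For a bounded $T$ with values in $\mathcal H_i$, Pythagoras' theorem gives
$$\|T\|^2\le\sum_k\|E_kT\|^2\le\|T\|_2^2. \tag{4}$$

Put $\kappa=2b/d$. Then $\kappa<1$, because $\delta/(1+\delta^2)\le\frac12$. With $d_i(\lambda)=\operatorname{dist}(\lambda,\sigma_i)$, define
$$f=\frac{d_2-d_1}{d_2+d_1},\qquad F=f(H),\qquad D=F-J .$$
The function $f$ equals $1$ on $\sigma_1$ and $-1$ on $\sigma_2$, and it is positive exactly on $\Omega$. Hence $f(A)=J$ and $F=S|F|$.

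**Step 1. $\|DP_i\|\le\kappa$ for $i=1,2$.**

Since $d_1+d_2\ge d$, for $\mu\in\sigma_i$ and real $\lambda$ we have
$$|f(\lambda)-f(\mu)|=\frac{2d_i(\lambda)}{d_1(\lambda)+d_2(\lambda)}\le\frac2d\,|\lambda-\mu| .$$
Take a partition of $\sigma_i$. As $JE_k=f(\mu_k)E_k$, the spectral theorem for $H$ gives
$$\|DE_k\|=\|(f(H)-f(\mu_k))E_k\|\le\frac2d\|(H-\mu_k)E_k\|\le\frac2d\bigl(\|VE_k\|+\ell_k\bigr).$$
Apply (4) to $P_iD$ and to $P_iV$, noting that $D$ and $V$ are self-adjoint and $\|P_iV\|_2=b$. The triangle inequality in $\ell^2$ yields $\|DP_i\|\le\frac2d(b+|\tau|)$. Let $|\tau|\to0$.

**Step 2. The numerical range of $JF$ lies in the disc $|w-1|\le\kappa$.**

Let $x=u+v$ be a unit vector, with $u\in\mathcal H_1$ and $v\in\mathcal H_2$. Then
$$\langle JFx,x\rangle-1=\langle Dx,Jx\rangle=\langle x,DJx\rangle .$$
By Cauchy–Schwarz, the parallelogram law and Step 1,
$$2\,|\langle JFx,x\rangle-1|^2\le\|D(u+v)\|^2+\|D(u-v)\|^2=2\|Du\|^2+2\|Dv\|^2\le2\kappa^2 .$$

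**Step 3. The unitary $U=JS$ has its spectrum in the arc $|\arg\zeta|\le\arcsin\kappa$.**

Let $\zeta\in\sigma(U)$, and choose unit vectors $x_n$ with $(U^*-\bar\zeta)x_n\to0$. Since $JF=U|F|$,
$$\langle JFx_n,x_n\rangle=\zeta\,\langle|F|x_n,x_n\rangle+o(1).$$
So the ray $\{r\zeta:r\ge0\}$ meets the closed disc of Step 2. The tangents from $0$ to that disc make angles $\pm\arcsin\kappa$ with the positive axis.

**Step 4. Take the Cayley transform.**

By Step 3, $K=(I-U)(I+U)^{-1}$ exists. Since $|1-e^{i\varphi}|/|1+e^{i\varphi}|=\tan(|\varphi|/2)$, we have $\|K\|\le q$.

Replacing $U$ by $U^{-1}$ changes the sign of $K$, and $U^*=JUJ=U^{-1}$. Therefore $K^*=JKJ=-K$, which means
$$K=\begin{pmatrix}0&-Q^*\\Q&0\end{pmatrix},\qquad \|Q\|\le q .$$
As $\mathcal Q=2(I+U)^{-1}=I+K$, this is (3).

Finally, $(I+JS)S=S+J=J(I+JS)$, so $S\mathcal Q=\mathcal QJ$. Thus $\mathcal Q$ maps $\mathcal H_1=\ker(J-I)$ onto $\ker(S-I)=\operatorname{Ran}P$. In other words, $G(Q)=\operatorname{Ran}P$. ∎

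## 3. The equation: proof of (b) and (c)

It remains to check that equation (2) says "$G(X)$ reduces $H$".

We first recall the meaning of the integral. Let $Z=A_1+BX$ on $\operatorname{Dom}A_1$, and suppose $\|BX\|<d$. By the Neumann series, $R(\mu)=(Z-\mu)^{-1}$ exists for $\mu\in\sigma_2$ and has norm at most $\rho=(d-\|BX\|)^{-1}$. By the resolvent identity it is Lipschitz there. The integral in (2) is the norm limit, as $|\tau|\to0$, of the strongly convergent sums
$$\Phi_\tau=\sum_kE_kB^*R(\mu_k)$$
over partitions of $\sigma_2$. Indeed, (4) gives $\|\sum_k E_kB^*T_k\|\le b\sup_k\|T_k\|$. So all uniform approximations of $R$ by step functions, including those used in [1], give one and the same limit.

**Lemma.** *Let $X:\mathcal H_1\to\mathcal H_2$ be bounded, $Z=A_1+BX$, and $\Lambda u=(u,Xu)$. The following are equivalent.*

(i) *$G(X)$ reduces $H$.*

(ii) *$H\Lambda=\Lambda Z$ on $\operatorname{Dom}A_1$. That is, $X\operatorname{Dom}A_1\subset\operatorname{Dom}A_2$, and the Riccati equation $B^*+A_2X=XZ$ holds on $\operatorname{Dom}A_1$.*

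*If $\|BX\|<d$, both are equivalent to equation (2).*

*Proof.* Fix $t>\|BX\|$, so that $Z\pm it$ are boundedly invertible.

(ii)⇒(i). We have $(H\pm it)^{-1}\Lambda=\Lambda(Z\pm it)^{-1}$. So $G(X)$ is invariant under a resolvent of $H$ and under its adjoint.

(i)⇒(ii). Let $u\in\operatorname{Dom}A_1$. By (i) there is a vector $\Lambda w\in\operatorname{Dom}H$ with $(H+it)\Lambda w=\Lambda(Z+it)u$. The first component reads $(Z+it)w=(Z+it)u$. Hence $w=u$, which gives (ii).

(ii)⇒(2). The Riccati equation gives $X-B^*R(\mu_k)=(A_2-\mu_k)XR(\mu_k)$. Hence $\|E_k(X-\Phi_\tau)\|\le\ell_k\rho\|X\|$. By (4), $\|X-\Phi_\tau\|\le|\tau|\rho\|X\|\to0$.

(2)⇒(ii). The operator $A_\tau=\sum_k\mu_kE_k$ has the same domain as $A_2$, and $\|A_\tau-A_2\|\le|\tau|$. For $u\in\operatorname{Dom}A_1$ we have $E_k\Phi_\tau(Z-\mu_k)u=E_kB^*u$ for every $k$. Thus $\Phi_\tau u\in\operatorname{Dom}A_\tau$ and
$$A_\tau\Phi_\tau u=\Phi_\tau Zu-B^*u .$$
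As $|\tau|\to0$, we get $\Phi_\tau u\to Xu$ and $A_2\Phi_\tau u\to XZu-B^*u$. Since $A_2$ is closed, (ii) follows. ∎

**Proof of (b).** We have $b/d=q/(1+q^2)$ with $0\le q<1$. The hypothesis therefore reads $(\delta-q)(1-q\delta)>0$, that is,
$$q<\delta\quad\text{and}\quad q\delta<1 .$$
It also gives $b\delta<d$, so the whole Lemma applies throughout the ball $\|X\|\le\delta$.

By (a), $Q$ lies in this ball and its graph is a spectral subspace of $H$. So $Q$ solves (2).

Let $X$ be any solution in the ball. Its graph reduces $H$, so it is invariant under the spectral projection $I-P$. Hence
$$(I-P)\,G(X)\subset G(X)\cap G(Q)^\perp .$$
A vector $(u,Xu)$ orthogonal to $G(Q)$ satisfies $u+Q^*Xu=0$. Since $\|Q^*X\|\le q\delta<1$, it is zero. Therefore $G(X)\subset\operatorname{Ran}P=G(Q)$, and $X=Q$. ∎

**Proof of (c).** The two columns of $\mathcal Q$ parametrize the reducing subspaces $G(Q)$ and $G(Q)^\perp=\{(-Q^*v,v):v\in\mathcal H_2\}$. Apply (i)⇒(ii) to each, exchanging the channels for the second. This gives the block diagonalization, including equality of domains.

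For $z\notin\sigma_2$, the solutions $u$ of (1) are exactly the first components of the vectors in $\ker(H-z)$. This kernel lies in $\operatorname{Ran}P=G(Q)$ if $z\in\Omega$, and is orthogonal to $G(Q)$ otherwise. Since $\Omega\cap\sigma_2=\emptyset$, the statement about eigenpairs follows. ∎

**Remark.** Section 2 never uses that $V$ is off-diagonal. Part (a) holds for every bounded self-adjoint $V$ with $\|VP_1\|_2,\|VP_2\|_2\le b<d/2$. In that class the bound $q$ is attained by the classical example for the $\sin2\Theta$ theorem (see [7]). On $\mathbb C^2$, take
$$A=J,\qquad H=\cos2\theta\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix},\qquad 0\le\theta<\frac\pi4 .$$
Then $d=2$, $b=\sin2\theta$ and $Q=\tan\theta=q$.

## 4. The remaining theorems of [1]

Theorems 2–8 of [1] are stated for any Riccati solution that satisfies a resolvent condition, and we keep that generality. Let $X$ satisfy (ii), and put
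$$H_1=A_1+BX,\qquad H_2=A_2-B^*X^* .$$
Of the resolvent condition we need only its consequence
$$\sigma(H_1)\cap\sigma_2=\sigma(H_2)\cap\sigma_1=\emptyset . \tag{5}$$
For $X=Q$ this holds because $\|B\|\,\|Q\|<d$.

Put $\Lambda_1u=(u,Xu)$, $\Lambda_2v=(-X^*v,v)$, $G_i=\operatorname{Ran}\Lambda_i$ and $M_i=\Lambda_i^*\Lambda_i\ge I$. Then $G_2=G_1^\perp$, and the Lemma gives:

> $\Lambda_i$ is a unitary map from $\mathcal H_i$, with the inner product $\langle M_i\,\cdot,\cdot\rangle$, onto the reducing subspace $G_i$. It carries $H_i$ to $H|_{G_i}$.

**Reduction and self-adjointness (Theorems 2 and 5).** It follows that $H$ is similar to $H_1\oplus H_2$, and that $H_i$ is self-adjoint in the new inner product. In particular, $H_i^*M_i=M_iH_i$. The triangular form in [1] is (ii) rewritten, with $H_2^*=A_2-XB$:
$$H\begin{pmatrix}I&0\\X&I\end{pmatrix}=\begin{pmatrix}I&0\\X&I\end{pmatrix}\begin{pmatrix}H_1&B\\0&H_2^*\end{pmatrix}.$$

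**No shared eigenvectors (Theorem 3).** Suppose $H(u,v)=z(u,v)$ and $H_1u=zu$ with $u\neq0$. Subtracting $\Lambda_1u\in\ker(H-z)$ gives $(A_2-z)(v-Xu)=0$. By (5), $v=Xu$, so $(u,v)\in G_1$. If $v$ were an eigenvector of $H_2$ for $z$, the same argument would give $(u,v)\in G_2=G_1^\perp$, which is impossible.

**Expansion (Theorem 4).** From here on we use the same scattering input for the self-adjoint pair $(H,A)$ as [1]. There it is taken from the Friedrichs–Faddeev theory, under Hölder assumptions on the kernel of $B$. The input is that, with $\mathcal H_i^c$ the absolutely continuous subspace of $A_i$, the wave operators
$$W^\pm=\operatorname*{s-lim}_{t\to\mp\infty}e^{itH}e^{-itA}\quad\text{on }\mathcal H_1^c\oplus\mathcal H_2^c$$
exist, and their range is the orthogonal complement of the eigenvectors of $H$.

Let $W_i^\pm$ be the restriction of $W^\pm$ to $\mathcal H_i^c$. By the intertwining property and (5),
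$$\operatorname{Ran}W_i^\pm\subset\operatorname{Ran}E_H(\sigma_i)\subset G_i .$$
So $G_i$ is the orthogonal sum of $\operatorname{Ran}W_i^\pm$ and the closed span of an orthonormal family of eigenvectors $e_j$ of $H$. Define
$$\psi_j=P_ie_j,\qquad \Psi^\pm=P_iW_i^\pm,\qquad \tilde\psi_j=M_i\psi_j,\qquad \tilde\Psi^\pm=M_i\Psi^\pm .$$
In [1], $\Psi^\pm$ is introduced through a kernel equation and then identified with this block of $W^\pm$. We take the block as the definition, so the kernel regularity statement [1, Lemma 2] is neither needed nor reproved.

Since $e_j=\Lambda_i\psi_j$ and $W_i^\pm=\Lambda_i\Psi^\pm$, the $\psi_j$ are eigenvectors of $H_i$, and $H_i\Psi^\pm=\Psi^\pm A_i$ on $\mathcal H_i^c\cap\operatorname{Dom}A_i$. By $H_i^*M_i=M_iH_i$, the same holds for $\tilde\psi_j$, $\tilde\Psi^\pm$ and $H_i^*$. Orthogonality and Parseval's identity in $G_i$, pulled back by $\Lambda_i$, read
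$$\langle\psi_j,\tilde\psi_k\rangle=\delta_{jk},\qquad \Psi^{\pm*}\tilde\Psi^\pm=I,\qquad \tilde\Psi^{\pm*}\psi_j=\Psi^{\pm*}\tilde\psi_j=0,$$
$$\sum_j\langle\,\cdot\,,\tilde\psi_j\rangle\psi_j+\Psi^\pm\tilde\Psi^{\pm*}=I .$$

**Scattering (Theorems 6–8).** For $u\in\mathcal H_i^c$,
$$e^{-itA_i}u-e^{-itH_i}\Psi^\pm u=P_i\bigl(e^{-itA}u-e^{-itH}W^\pm u\bigr)\to0\qquad(t\to\mp\infty).$$
The group $e^{itH_i}$ is unitary in an equivalent norm. Hence $e^{itH_i}e^{-itA_i}u\to\Psi^\pm u$, and $\Psi^\pm u$ is the only initial state with this asymptotic behaviour. The operators $\Psi^+$ and $\Psi^-$ are injective and have the same range. Each incoming asymptote therefore determines exactly one outgoing asymptote, through the scattering operator
$$(\Psi^-)^{-1}\Psi^+=\tilde\Psi^{-*}\Psi^+=\Psi^{-*}M_i\Psi^+=W_i^{-*}W_i^+ .$$
This is the $i$-th diagonal block of the scattering operator of $H$. ∎

## References

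1. A. K. Motovilov, *Removal of the resolvent-like energy dependence from interactions and invariant subspaces of a total Hamiltonian*, J. Math. Phys. 36 (1995), 6647–6664; arXiv:funct-an/9606002.
2. G. W. Stewart, *Error bounds for approximate invariant subspaces of closed linear operators*, SIAM J. Numer. Anal. 8 (1971), 796–808.
3. S. Albeverio, K. A. Makarov, A. K. Motovilov, *Graph subspaces and the spectral shift function*, Canad. J. Math. 55 (2003), 449–503; arXiv:math/0105142.
4. S. Albeverio, A. K. Motovilov, A. A. Shkalikov, *Bounds on variation of spectral subspaces under J-self-adjoint perturbations*, arXiv:0808.2783.
5. C. Davis, W. M. Kahan, *The rotation of eigenvectors by a perturbation. III*, SIAM J. Numer. Anal. 7 (1970), 1–46.
6. S. Albeverio, A. K. Motovilov, *Sharpening the norm bound in the subspace perturbation theory*, Complex Anal. Oper. Theory 7 (2013), 1389–1416; arXiv:1112.0149.
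7. A. Seelmann, *Notes on the sin 2Θ theorem*, Integral Equations Operator Theory 79 (2014), 579–597; arXiv:1310.2036.
8. A. Seelmann, *Notes on the subspace perturbation problem for off-diagonal perturbations*, arXiv:1412.6294.
9. A. V. Baranov, A. K. Motovilov, *The a priori tan Θ theorem and other estimates in the subspace perturbation theory*, arXiv:2612.03563.
10. F. Kittaneh, *On Lipschitz functions of normal operators*, Proc. Amer. Math. Soc. 94 (1985), 416–418.
11. S. K. Berberian, *The numerical range of a normal operator*, Duke Math. J. 31 (1964), 479–483.
12. J. P. Williams, *Spectra of products and numerical ranges*, J. Math. Anal. Appl. 17 (1967), 214–220.
13. K. A. Makarov, S. Schmitz, A. Seelmann, *Reducing graph subspaces and strong solutions to operator Riccati equations*, arXiv:1307.6439.
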